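\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\AT}{\mathrm{AT}}

\begin{document}

\title{The 3-choosability and the Alon--Tarsi number of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small We extend the Kostochka--Yancey density theorem from 3-coloring to list coloring and to the Alon--Tarsi number. Every graph with Alon--Tarsi number at least 4 has a subgraph with $n$ vertices and at least $(5n-2)/3$ edges, for some $n$, and 4-Ore graphs are the only reason why this cannot be improved. In particular, planar and projective-planar graphs of girth at least 5 have Alon--Tarsi number at most 3. We also show that triangle-free list-4-critical graphs have at least $5n/3$ edges, and that all large list-4-critical graphs have at least $13n/8$ edges.
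\end{abstract}

\section{Introduction}

Gr\"otzsch \cite{Gr} proved that triangle-free planar graphs are 3-colorable. Kostochka and Yancey \cite{KY4} showed that this is, in essence, a statement about density. Write $n(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. A graph is \emph{4-critical} if it is not 3-colorable but all its proper subgraphs are.

To \emph{compose} disjoint graphs $G_1$ and $G_2$, delete an edge $xy$ of $G_1$, split a vertex $z$ of $G_2$ into two non-isolated vertices, and identify these with $x$ and $y$. The graphs built from copies of $K_4$ by compositions are the \emph{4-Ore graphs}. They are simple and 4-critical.

\begin{theorem}[Kostochka and Yancey \cite{KY4,KYB}]\label{thm:KY}
Every 4-critical graph $G$ satisfies $3e(G)\ge 5n(G)-2$. Equality holds if and only if $G$ is a 4-Ore graph.
\end{theorem}

The bound rises to $3e\ge 5n+2$ for graphs of girth 5 by Liu and Postle \cite{LP}, and for triangle-free graphs by Moore and Smith-Roberge \cite{MS}. Triangle-free 4-critical graphs with $3e=5n+4$ were constructed by Davies (see \cite{MS}).

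Much less is known for lists. A graph is \emph{list-4-critical} if it is not 3-choosable but all its proper subgraphs are. Given lists $L$, a graph is \emph{$L$-critical} if it is not $L$-colorable but all its proper subgraphs are. Lower bounds on the size of such graphs go back to the method of Gallai \cite{Ga}; see Kostochka and Stiebitz \cite{KS}, and Kierstead and Rabern \cite{KR}, who also treat the Alon--Tarsi number. The best coefficient we know of for list-4-critical graphs is $8/5$, obtained by Bradshaw, Choi, Kostochka and Xu \cite{BCKX} through DP-coloring. This leaves the following question.

\begin{problem}\label{pr:list}
Does every graph that is not 3-choosable have a subgraph $H$ with $3e(H)\ge 5n(H)-2$?
\end{problem}

The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that the integer polynomial $\prod_{uv\in E(G)}(x_u-x_v)$ contains a monomial whose exponents are all smaller than $k$. Every graph $G$ is $\AT(G)$-choosable \cite{AT}. Thomassen \cite{Th94,Th95} proved that planar graphs are 5-choosable, and that those of girth at least 5 are 3-choosable. Zhu \cite{Zhu} strengthened the first result to the Alon--Tarsi number. To our knowledge, the corresponding question for the second has been open.

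\begin{problem}\label{pr:AT}
Does every planar graph of girth at least 5 have Alon--Tarsi number at most 3?
\end{problem}

We answer both questions affirmatively.

\begin{theorem}\label{thm:sparse}
Let $\AT(G)\ge 4$. Then $G$ has a nonempty subgraph $H$ with $3e(H)\ge 5n(H)-2$. The right-hand side can be replaced by $5n(H)-1$ if $G$ contains no 4-Ore graph, and by $5n(H)$ if $G$ is triangle-free.
\end{theorem}

\begin{theorem}\label{thm:planar}
We have $\AT(G)\le 3$ in each of the following cases:
\begin{enumerate}[(1)]
\item $G$ is planar or projective-planar and has girth at least 5;
\item $G$ is planar, has no 4-cycle and no 6-cycle, and its triangles are pairwise vertex-disjoint.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:critical}
Let $G$ be $L$-critical, where every list has size 3.
\begin{enumerate}[(1)]
\item If $G$ is triangle-free, then $e(G)\ge \frac53 n(G)$.
\item If $G$ contains no 4-Ore graph, then $e(G)\ge \frac{13}{8}n(G)$.
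\end{enumerate}
In particular, every list-4-critical graph on $n\ge 16$ vertices has at least $13n/8$ edges.
\end{theorem}

The 4-Ore graphs show that the first bound of Theorem \ref{thm:sparse} is sharp, and the graphs of Davies show that the coefficient in Theorem \ref{thm:critical}(1) is optimal. For list-4-critical graphs with triangles we fall short of $5/3$. The dense subgraph given by Theorem \ref{thm:sparse} may be a proper, 3-choosable subgraph, and we do not decide whether the whole graph must have $(5n-2)/3$ edges.

Our reductions resemble those in the argument by which Kang, Jin and Wang \cite{KJW} 3-color planar graphs without cycles of length 4, 6 and 9. They prove a stronger statement, which lets them color one part of the graph and extend the coloring. They then remove vertices of degree 3 at the price of identifying two vertices or inserting an edge. Identification makes no sense for lists. We show that all three operations can nevertheless be carried out on the graph polynomial, once it is reduced modulo 3.

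The potential function and the outline of the induction are those of \cite{KY4}, and the use of triangles in 4-Ore graphs follows \cite{LP}. Graph polynomials over $\F$ were applied to group coloring and DP-coloring in \cite{BGGSZ,DKM}. Lemma \ref{lem:contract} is modeled on the contraction principle for group connectivity \cite{Lai}. The main new tools are Lemma \ref{lem:local}(2) and Lemma \ref{lem:first}.

In the theorems above, graphs are simple. From now on parallel edges are allowed, but loops are not. Put
\[
A(V)=\F[x_v:v\in V]/(x_v^3:v\in V),\qquad P_G=\prod_{uv\in E(G)}(x_u-x_v)\in A(V(G)).
\]
The sign of $P_G$ depends on an orientation of the edges and plays no role. Call $G$ \emph{good} if $P_G\ne0$, and \emph{bad} otherwise. Subgraphs of good graphs are good, and a good graph has Alon--Tarsi number at most 3. A bad graph is \emph{critical} if all its proper subgraphs are good. The \emph{potential} of $G$ is $\rho(G)=5n(G)-3e(G)$. All our results will be derived from the following stronger theorem.

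\begin{theorem}\label{thm:main}
Let $G$ be a critical graph. Then
\begin{enumerate}[(1)]
\item $\rho(G)\le 2$, and equality holds only if $G$ is a 4-Ore graph; and
\item $\rho(G)\le 0$ if $G$ is simple and triangle-free.
\end{enumerate}
\end{theorem}

We close the introduction with some notation. A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree at least $k$. For $R\subseteq V(G)$, write $\rho(R)=\rho(G[R])$, and let $\partial R$ be the set of vertices of $R$ with a neighbor outside $R$. The set $R$ is \emph{proper} if $2\le |R|<n(G)$. The graph $G/R$ arises by deleting the edges of $G[R]$ and identifying $R$ to one vertex $z$; all other edges are kept, even if they become parallel. The graph $G+uv$ has one more edge between $u$ and $v$. Note that $\rho(K_1)=5$, $\rho(K_2)=7$ and $\rho(K_3)=6$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Operations on bad graphs}

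In characteristic 3 we have $(a+b)^3=a^3+b^3$. Hence every invertible linear change of variables over $\F$ preserves the ideal generated by the cubes of the variables. We use this throughout.

\begin{lemma}\label{lem:local}
Let $G$ be bad.
\begin{enumerate}[(1)]
\item If $d(v)\le 2$, then $G-v$ is bad. Thus critical graphs have minimum degree at least 3.
\item If $v$ is a 3-vertex with distinct nonadjacent neighbors $a$ and $b$, then $(G-v)/\{a,b\}$ is bad.
\item Let $uvw$ be a triangle with $d(u)=d(v)=3$. Suppose that the third neighbors $a$ of $u$ and $b$ of $v$ are distinct and lie outside the triangle. Then $(G-u-v)+ab$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $x_v^{d(v)}$ in $P_G$ is $\pm P_{G-v}$.

(2) Let $c$ be the end of the third edge at $v$. Put $s_1=x_a+x_b+x_c$ and $s_2=x_ax_b+x_ax_c+x_bx_c$. The coefficients of $x_v^2$ and $x_v$ in $P_G=0$ give $P_{G-v}s_1=P_{G-v}s_2=0$. Over $\F$,
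\[
(x_a+x_b)s_1-s_2=x_a^2+x_ax_b+x_b^2=(x_a-x_b)^2 .
\]
Replace the variable $x_a$ by $t=x_a-x_b$, and write $P_{G-v}=P_0+tP_1+t^2P_2$ with each $P_i$ free of $t$. Then $0=t^2P_{G-v}=t^2P_0$, so $P_0=0$. But $P_0$ is the polynomial of $(G-v)/\{a,b\}$.

(3) The coefficient of $x_u^2x_v^2$ in $(x_u-x_v)(x_u-x_w)(x_u-x_a)(x_v-x_w)(x_v-x_b)$ is $x_b-x_a$. Hence $P_{G-u-v}(x_b-x_a)=0$.
\end{proof}

Let $R$ be a proper set of $G$ and fix $r\in R$. Put $x_z=x_r$, and $y_v=x_v-x_r$ for $v\in R$, so that $y_r=0$. Then $A(V(G))$ is the tensor product of $A(V(G/R))$ and the algebra generated by the $y_v$. We grade it by the degree in the $y_v$.

We have $P_G=P_{G[R]}\,P_{\rm out}$, where $P_{\rm out}$ is the product over the edges not in $G[R]$. The factor $P_{G[R]}$ involves only the $y_v$ and is homogeneous of degree $e(G[R])$. Moreover,
\begin{equation}\label{eq:expand}
P_{\rm out}=P_{G/R}+\sum_{v\in\partial R}y_vQ_v+(\text{terms of degree at least 2 in the } y_v).
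\end{equation}
Here $Q_v\in A(V(G/R))$ is obtained from $\partial P_{\rm out}/\partial x_v$ by setting all variables of $R$ equal to $x_z$.

\begin{lemma}\label{lem:contract}
Let $R$ be a proper set of a critical graph $G$. Then $G/R$ is bad and $|\partial R|\ge2$. Every critical subgraph $W$ of $G/R$ contains $z$. The set $R'=R\cup(V(W)\setminus\{z\})$ is strictly larger than $R$ and satisfies
\[
\rho(R')\le\rho(R)+\rho(W)-5 .
\]
If $R'=V(G)$ and equality holds, then $W=G/R$.
\end{lemma}

\begin{proof}
The component of $P_G=0$ of degree $e(G[R])$ is $P_{G[R]}\otimes P_{G/R}$. As $G[R]$ is good, $P_{G/R}=0$. If $|\partial R|\le1$, then $G/R$ is isomorphic to a proper subgraph of $G$, which is impossible. Likewise $W$ is not a subgraph of $G-R$, so it contains $z$, and it has another vertex. The last two assertions follow by counting vertices and edges.
\end{proof}

Let $\pi$ be a partition of $\partial R$ into two or three nonempty classes. Define $G_\pi$ as follows. Delete $E(G[R])$ and $R\setminus\partial R$, identify each class to a single \emph{class vertex}, and join every two class vertices by an edge. The next lemma comes from the linear term of \eqref{eq:expand}.

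\begin{lemma}\label{lem:first}
Let $R$ be a proper set of a critical graph $G$. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $G[R]+uv$ is bad for all distinct $u,v\in\partial R$;
\item $G_\pi$ is bad for some partition $\pi$ of $\partial R$ into two or three nonempty classes.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contract}, $P_{G/R}=0$. Partial derivatives are well defined on $A(V(G/R))$, since cubes have derivative zero. The chain rule therefore gives
\[
\sum_{v\in\partial R}Q_v=\partial P_{G/R}/\partial x_z=0 .
\]
Call $\alpha\in\F^{\partial R}$ a \emph{relation} if $\sum_v\alpha_vQ_v=0$. Thus constant vectors are relations.

Suppose first that there are no other relations, and let $u,v\in\partial R$ be distinct. The vectors $(\lambda(Q_w))_{w\in\partial R}$, for linear functionals $\lambda$ on $A(V(G/R))$, form the orthogonal complement of the space of relations. So we can choose $\lambda$ with $\lambda(Q_u)=1$, $\lambda(Q_v)=-1$ and $\lambda(Q_w)=0$ for all other $w$. The component of $P_G=0$ of degree $e(G[R])+1$ is $P_{G[R]}\sum_w y_wQ_w$. Applying $\lambda$ to the factors $Q_w$ gives $P_{G[R]}(x_u-x_v)=0$. Hence (a) holds.

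Now let $\alpha$ be a nonconstant relation, and let $\pi$ consist of its nonempty level sets. For $i\in\F$, let $Q^i$ be the sum of the $Q_v$ with $\alpha_v=i$. Then
\[
Q^0+Q^1+Q^2=0\quad\text{and}\quad Q^1+2Q^2=0,
\]
so $Q^0=Q^1=Q^2$. Let $P'$ be obtained from $P_{\rm out}$ by identifying the variables within each class. We expand $P'$ in the differences of the class variables. Its constant term is $P_{G/R}=0$.

If there are two classes, then one level set is empty, so every $Q^i$ is zero. With $t$ the difference of the two class variables, $P'$ is a multiple of $t^2$. Hence $P_{G_\pi}=\pm tP'=0$.

If there are three classes, let $z_0,z_1,z_2$ be the class vertices, and put $s=x_{z_1}-x_{z_0}$ and $t=x_{z_2}-x_{z_0}$. Then $P_{G_\pi}=\pm st(s-t)P'$, and the linear term of $P'$ is $(s+t)Q^0$. Now $st(s-t)(s+t)=s^3t-st^3=0$, and every monomial of degree at least 5 in $s,t$ is zero. Again $P_{G_\pi}=0$, so (b) holds.
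\end{proof}

We need the potentials of vertex sets in $G_\pi$. Let $S\subseteq V(G)\setminus R$, and let $Z$ be a set of $i\ge1$ class vertices. Let $m$ be the number of edges between $S$ and the class vertices not in $Z$. Then
\begin{equation}\label{eq:pot}
\rho(G_\pi[S\cup Z])=\rho(R\cup S)-\rho(R)+\rho(K_i)+3m .
\end{equation}

\begin{lemma}\label{lem:pi}
Let $G$ be critical and $R$ a proper set with $\rho(R)\le\rho(G)+4$. Suppose that $\rho(R')\ge\rho(R)$ for every proper set $R'\supseteq R$. If $G_\pi$ has a critical subgraph $W$ with $\rho(W)\le2$, then $\rho(R)=\rho(G)+4$, the partition $\pi$ has three classes, $W=G_\pi$, and $\rho(W)=2$.
\end{lemma}

\begin{proof}
Since $G-R$ is good, $W$ contains a class vertex. Write $V(W)=S\cup Z$ as in \eqref{eq:pot}, and note that $\rho(W)\ge\rho(G_\pi[S\cup Z])$. If $R\cup S\ne V(G)$, then \eqref{eq:pot} gives $\rho(W)\ge5$. So $R\cup S=V(G)$, and $\rho(R\cup S)-\rho(R)\ge-4$. If $i=1$, then $m\ge1$ and $\rho(W)\ge4$. If $i=2$, then $\rho(W)\ge3$. Hence $i=3$ and $\rho(W)\ge2$, and all the inequalities used must be equalities.
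\end{proof}

The following facts are standard.

\begin{lemma}\label{lem:ore}
Let $K$ be a 4-Ore graph.
\begin{enumerate}[(1)]
\item For every vertex $v$, the graph $K-v$ contains a triangle.
\item If $K\ne K_4$ and $T$ is a triangle of $K$, then $K-V(T)$ contains a triangle.
\item If $K\ne K_4$, then $K$ has a proper set of potential 5.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction; the case $K=K_4$ is clear. Let $K$ be composed of $G_1$ and $G_2$, with $x,y,z$ as in the definition. Each of $G_1-x$, $G_1-y$ and $G_2-z$ is a subgraph of $K$ and contains a triangle. The first and the last are disjoint, which gives (1).

The vertices $x$ and $y$ are nonadjacent in $K$ and separate the two sides. So either $V(T)\subseteq V(G_1)$ and $T$ misses $G_2-z$, or $T$ meets $G_1$ in at most one of $x,y$ and misses $G_1-x$ or $G_1-y$. This gives (2). For (3), note that $K[V(G_1)]=G_1-xy$ has potential 5.
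\end{proof}

\subsection{Structural properties of a minimal counterexample}

In this subsection and the next, $G$ is a counterexample to Theorem \ref{thm:main}(1) with as few vertices as possible. Thus $G$ is critical, $\rho(G)\ge2$, and $G$ is not a 4-Ore graph. Every critical graph with fewer vertices has potential at most 2, and is a 4-Ore graph if its potential is 2.

By Lemma \ref{lem:contract}, every proper set is contained in a larger set whose potential is smaller by at least 3. Repeating this until $V(G)$ is reached, we get
\begin{equation}\label{eq:gap}
\rho(R)\ge\rho(G)+3\ge5\qquad\text{for every proper set }R.
\end{equation}
A critical graph on two vertices has at least three edges and so has potential at most 1. Hence $n(G)\ge3$, and \eqref{eq:gap} shows that $G$ is simple. As $G$ has minimum degree at least 3 and is not $K_4$, we have $n(G)\ge5$.

\begin{lemma}\label{lem:five}
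Every proper set of $G$ has potential at least 6. In particular, no edge lies in two triangles.
\end{lemma}

\begin{proof}
Let $R$ be a proper set with $\rho(R)=5$. Then $|R|\equiv1\pmod 3$, so $|R|\ge4$. By \eqref{eq:gap}, $\rho(G)=2$. Take $W$ and $R'$ from Lemma \ref{lem:contract}. We have $\rho(R')\le\rho(W)\le2$, so $R'=V(G)$ and $W=G/R$ has potential 2. Therefore $G/R$ is a 4-Ore graph.

Apply Lemma \ref{lem:first}. Each $G_\pi$ has fewer vertices than $G$, so its critical subgraphs have potential at most 2. Since $\rho(R)=\rho(G)+3$, Lemma \ref{lem:pi} excludes (b). Hence (a) holds.

Let $u,v\in\partial R$ be distinct. A critical subgraph of $G[R]+uv$ contains the new edge, and has potential at least $5-3=2$ by \eqref{eq:gap}. So it is a 4-Ore graph. It follows that every 3-coloring of $G[R]$ gives $u$ and $v$ the same color.

Thus a 3-coloring of $G$ would be constant on $\partial R$ and would give a 3-coloring of $G/R$, which is impossible. The proper subgraphs of $G$ are good and hence 3-colorable. So $G$ is 4-critical with $\rho(G)=2$, and it is a 4-Ore graph by Theorem \ref{thm:KY}, a contradiction.

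Finally, two triangles with a common edge would span a proper set of potential at most 5.
\end{proof}

\begin{lemma}\label{lem:six}
$G$ has no set $R$ with $4\le|R|\le n(G)-2$ and $\rho(R)=6$.
\end{lemma}

\begin{proof}
Choose such a set $R$ as large as possible, and apply Lemma \ref{lem:first}. In case (a), a critical subgraph of $G[R]+uv$ has potential at most 2, so its vertex set has potential at most 5 in $G$. This contradicts Lemma \ref{lem:five}.

So some $G_\pi$ is bad, and it has fewer vertices than $G$. By Lemmas \ref{lem:pi} and \ref{lem:five}, $\rho(G)=2$, the partition $\pi$ has three classes, and $G_\pi$ is a 4-Ore graph. It has at least five vertices, so by Lemma \ref{lem:ore}(3) it has a proper set $S\cup Z$ of potential 5. Here $Z$ consists of the class vertices in the set. We have $Z\ne\emptyset$ by Lemma \ref{lem:five}, and $S\neq\emptyset$ because $K_2$ and $K_3$ do not have potential 5. Now \eqref{eq:pot} reads
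\[
11=\rho(R\cup S)+\rho(K_i)+3m .
\]
If $R\cup S=V(G)$, then $i\le2$ and $3m\in\{4,2\}$, which is absurd. So $R\cup S$ is proper, and Lemma \ref{lem:five} forces $i=1$, $m=0$ and $\rho(R\cup S)=6$.

By the choice of $R$, exactly one vertex $w$ lies outside $R\cup S$. As $m=0$, each of the two classes not represented in $Z$ contains a neighbor of $w$. Then $\rho(R\cup\{w\})\le5$, and this set is proper since $S\ne\emptyset$. This contradicts Lemma \ref{lem:five}.
\end{proof}

\begin{lemma}\label{lem:tri}
Every triangle of $G$ contains at most one 3-vertex.
\end{lemma}

\begin{proof}
Let $uvw$ be a triangle with $d(u)=d(v)=3$. The third neighbors $a$ and $b$ of $u$ and $v$ are distinct, since $uv$ lies in only one triangle. By Lemma \ref{lem:local}(3), $(G-u-v)+ab$ has a critical subgraph. This subgraph contains the new edge and has potential at most 2. Its vertex set is a proper set of $G$ of potential at most 5, contradicting Lemma \ref{lem:five}.
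\end{proof}

\begin{lemma}\label{lem:path}
If $uvw$ is a path of 3-vertices in $G$, then $u$ lies in a triangle.
\end{lemma}

\begin{proof}
Suppose not, and let $a$ and $b$ be the neighbors of $u$ other than $v$. Then $a$ and $b$ are nonadjacent, and $w\notin\{a,b\}$. By Lemma \ref{lem:local}(2), $G'=(G-u)/\{a,b\}$ has a critical subgraph $W$. It contains the identified vertex $z$, since otherwise it would be a proper subgraph of $G$. The vertex $v$ has degree 2 in $G'$, and $w$ has degree 2 in $G'-v$, so $W$ contains neither of them.

Put $R=(V(W)\setminus\{z\})\cup\{a,b,u\}$. Then $4\le|R|\le n(G)-2$. Compared with $W$, the graph $G[R]$ has two more vertices and at least two more edges. Hence
\begin{equation}\label{eq:path}
\rho(R)\le\rho(W)+4 .
\end{equation}
So $\rho(R)\le 6$, contradicting Lemma \ref{lem:five} or Lemma \ref{lem:six}.
\end{proof}

\subsection{Discharging in the minimal counterexample}

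Call a 3-vertex \emph{triangular} if it lies in a triangle. By Lemmas \ref{lem:five} and \ref{lem:tri}, that triangle is unique and its other two vertices are $4^+$-vertices. Let each vertex $v$ start with charge $d(v)$, and move charge as follows.

\begin{enumerate}[$R1.$]
\item A $4^+$-vertex gives $\frac16$ to each adjacent 3-vertex.
\item A triangular 3-vertex takes a further $\frac16$ from each of the other two vertices of its triangle.
\item A triangular 3-vertex gives $\frac13$ to an adjacent nontriangular 3-vertex.
\end{enumerate}

\begin{claim}
Every vertex ends with charge at least $\frac{10}{3}$.
\end{claim}

\begin{proof}
Let $v$ be a $4^+$-vertex. Assign each of its payments under $R1$ to the edge joining $v$ to the receiver. Assign each payment under $R2$ to the edge of the triangle opposite the receiver. No edge lies in two triangles, so every edge at $v$ is assigned at most one payment. Thus $v$ keeps at least $\frac56d(v)\ge\frac{10}3$.

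A triangular 3-vertex receives at least $\frac23$ by $R1$ and $R2$, and gives at most $\frac13$ by $R3$.

Let $v$ be a nontriangular 3-vertex, so that $v$ gives nothing. If $v$ has two $4^+$-neighbors, it receives at least $\frac13$ by $R1$. Otherwise $v$ is the middle vertex of a path of 3-vertices. The ends of this path are triangular by Lemma \ref{lem:path}, so $v$ receives at least $\frac23$ by $R3$.
\end{proof}

Summing the charges gives $2e(G)\ge\frac{10}{3}n(G)$, that is, $\rho(G)\le0$. This contradicts $\rho(G)\ge2$ and proves Theorem \ref{thm:main}(1).

\subsection{The triangle-free case}

Now let $G$ be a simple triangle-free critical graph with $\rho(G)\ge1$. By part (1) and Lemma \ref{lem:ore}(1),
\begin{equation}\label{eq:apex}
\text{a critical graph in which some vertex meets all triangles has potential at most 1.}
\end{equation}
In particular, $\rho(G)=1$. For a proper set $R$, every triangle of $G/R$ contains $z$. So Lemma \ref{lem:contract} and \eqref{eq:apex} give a larger set of potential at most $\rho(R)-4$. Repeating this shows that every proper set has potential at least 5.

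\begin{claim}\label{cl:tf}
$G$ has no set $R$ with $2\le|R|\le n(G)-2$ and $\rho(R)=5$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:first} to such a set. In case (a), a critical subgraph of $G[R]+uv$ has potential at least $5-3=2$, and all its triangles contain $u$. This contradicts \eqref{eq:apex}.

In case (b), part (1) and Lemma \ref{lem:pi} show that $G_\pi$ is a 4-Ore graph with three class vertices. It has at least five vertices. Deleting the triangle of class vertices leaves the triangle-free graph $G-R$, contradicting Lemma \ref{lem:ore}(2).
\end{proof}

Suppose that $uvw$ is a path of 3-vertices in $G$. As $u$ lies in no triangle, we can construct $W$ and $R$ exactly as in the proof of Lemma \ref{lem:path}. Every triangle of $W$ contains the identified vertex, so \eqref{eq:path} and \eqref{eq:apex} give $\rho(R)\le5$. Since $4\le |R|\le n(G)-2$, this contradicts Claim \ref{cl:tf} or the lower bound on the potential of proper sets.

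Hence every 3-vertex has at least two $4^+$-neighbors. Rule $R1$ alone now leaves every vertex with charge at least $\frac{10}3$. So $\rho(G)\le0$, a contradiction. This finishes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of Theorems \ref{thm:sparse}, \ref{thm:planar} and \ref{thm:critical}}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
A graph with Alon--Tarsi number at least 4 is bad. Apply Theorem \ref{thm:main} to a critical subgraph of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Suppose that $\AT(G)\ge4$, and let $H$ be a critical subgraph of $G$. It has minimum degree at least 3, and it is 2-connected because $|\partial R|\ge2$ for all proper sets $R$. In case (1), Euler's formula gives $3e(H)\le5(n(H)-1)$. So $\rho(H)\ge5$, contradicting Theorem \ref{thm:main}.

In case (2), Euler's formula for a plane drawing of $H$ gives
\[
\rho(H)=10+\sum_f(|f|-5),
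\]
where the sum is over all faces. A triangle sharing an edge with a 5-cycle would create a 4-cycle or a 6-cycle. So each edge of a 3-face lies on another face of length at least 7. On a face of length $\ell\ge7$, the edges shared with 3-faces form a matching, since the triangles are disjoint and there are no 2-vertices. As $\ell-5\ge\frac23\lfloor\ell/2\rfloor$, such a face can give $\frac23$ across each of these edges. Every 3-face then receives 2, so the sum is nonnegative. Thus $\rho(H)\ge10$, again a contradiction.
\end{proof}

For the last theorem we need an extension statement. We use the Combinatorial Nullstellensatz \cite{Alon} in the following form. If a real polynomial has a monomial of maximum total degree in which every exponent is at most 2, then the polynomial is nonzero somewhere on every product of 3-element sets.

\begin{lemma}\label{lem:extend}
Let $L$ assign lists of size 3 to the vertices of $G$, and let $\emptyset\ne R\subsetneq V(G)$. If $G/R$ is good, then every $L$-coloring $\phi$ of $G[R]$ extends to an $L$-coloring of $G$.
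\end{lemma}

\begin{proof}
Regard the colors as integers. The invertible substitution $x_v\mapsto x_v+x_z$ for $v\ne z$ turns $P_{G/R}$ into $P_{G/R}|_{x_z=0}$, which is therefore nonzero. Up to sign, this is the reduction of the top-degree part of the integer polynomial
\[
\prod_{uv\in E(G-R)}(x_u-x_v)\prod_{\substack{uv\in E(G)\\ u\notin R,\ v\in R}}\bigl(x_u-\phi(v)\bigr).
\]
So this polynomial has a monomial of maximum degree with all exponents at most 2. A point of $\prod_{v\notin R}L(v)$ where it does not vanish is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We first note that a simple critical graph $W$ with $\rho(W)=1$ has at least eight vertices. Indeed, $n(W)\equiv2\pmod3$ and $W$ has minimum degree at least 3. If $n(W)=5$, then $e(W)=8$, and $W$ is the wheel with four spokes. Setting the variable of its hub to 0 gives
\[
\pm x_1x_2x_3x_4(x_1-x_2)(x_2-x_3)(x_3-x_4)(x_4-x_1),
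\]
in which $x_1^2x_2^2x_3^2x_4^2$ has coefficient $\pm2$. So this wheel is good.

Let $c=0$ in case (1) and $c=\frac18$ in case (2). By Theorem \ref{thm:main} and the preceding paragraph, every critical subgraph $W$ of $G$ satisfies $\rho(W)\le c\,n(W)$. Since $G$ is not $L$-colorable, it is bad and has such a subgraph. Hence there is a nonempty set $R$ with $\rho(R)\le c|R|$. Choose $R$ as large as possible.

Suppose that $R\ne V(G)$. Then $G[R]$ is $L$-colorable, so $G/R$ is bad by Lemma \ref{lem:extend}. Let $W$ be a critical subgraph of $G/R$, and let $R'=R\cup(V(W)\setminus\{z\})$. If $z\in V(W)$, then
\[
\rho(R')\le\rho(R)+\rho(W)-5\le\rho(R)-3 .
\]
Otherwise $W$ is a subgraph of $G-R$, and $\rho(R')\le\rho(R)+\rho(W)\le c|R'|$. In both cases $R'$ contradicts the choice of $R$. Thus $\rho(G)\le c\,n(G)$, which gives (1) and (2).

Finally, let $G$ be list-4-critical with $n\ge16$ vertices. Then $G$ is $L$-critical for some lists $L$ of size 3. If $G$ contains no 4-Ore graph, we apply (2). Otherwise $G$ is itself a 4-Ore graph, since 4-Ore graphs are not 3-choosable. In that case $e(G)=(5n-2)/3\ge13n/8$.
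\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. 8 (1999) 7--29.
\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, Combinatorica 12 (1992) 125--134.
\bibitem{BGGSZ} B. Bosek, J. Grytczuk, G. Gutowski, O. Serra and M. Zaj\k{a}c, Graph polynomials and group coloring of graphs, European J. Combin. 102 (2022).
\bibitem{BCKX} P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs. II. Four colors, preprint, 2024.
\bibitem{DKM} S. Dahlberg, H. Kaul and J. Mudrock, An algebraic approach for counting DP-3-colorings of sparse graphs, European J. Combin. 118 (2024).
\bibitem{Ga} T. Gallai, Kritische Graphen I, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963) 165--192.
\bibitem{Gr} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8 (1959) 109--120.
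\bibitem{KJW} Y. Kang, L. Jin and Y. Wang, The 3-colorability of planar graphs without cycles of length 4, 6 and 9, arXiv:1506.04629.
\bibitem{KR} H. A. Kierstead and L. Rabern, Improved lower bounds on the number of edges in list critical and online list critical graphs, J. Combin. Theory Ser. B 140 (2020) 147--170.
\bibitem{KS} A. Kostochka and M. Stiebitz, A new lower bound on the number of edges in colour-critical graphs and hypergraphs, J. Combin. Theory Ser. B 87 (2003) 374--402.
\bibitem{KY4} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014) 323--329.
\bibitem{KYB} A. Kostochka and M. Yancey, A Brooks-type result for sparse critical graphs, Combinatorica 38 (2018) 887--934.
\bibitem{Lai} H.-J. Lai, Group connectivity of 3-edge-connected chordal graphs, Graphs Combin. 16 (2000) 165--176.
\bibitem{LP} C.-H. Liu and L. Postle, On the minimum edge-density of 4-critical graphs of girth five, J. Graph Theory 86 (2017) 387--405.
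\bibitem{MS} B. Moore and E. Smith-Roberge, A density bound for triangle-free 4-critical graphs, arXiv:2012.01503.
\bibitem{Th94} C. Thomassen, Every planar graph is 5-choosable, J. Combin. Theory Ser. B 62 (1994) 180--181.
\bibitem{Th95} C. Thomassen, 3-list-coloring planar graphs of girth 5, J. Combin. Theory Ser. B 64 (1995) 101--107.
\bibitem{Zhu} X. Zhu, The Alon--Tarsi number of planar graphs, J. Combin. Theory Ser. B 134 (2019) 354--358.
\end{thebibliography}

\end{document}
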